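\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Short proofs for $\F_p(\Z^d)$ and $\F_p(\R^d)$]
{Short proofs of the structure theorems for the Lipschitz free
$p$-spaces $\F_p(\Z^d)$ and $\F_p(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, C\'uth and Doucha proved that $\F_p(\Z)$ is not an
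$\LL_p$-space, and hence is not isomorphic to $\ell_p$, for $0<p<1$, and
that $\F_p([0,1]^d)$ and $\F_p(\R^d)$ have explicit Schauder bases for
$0<p\le 1$. We give elementary proofs of both results in their full
generality. The first comes down to the parallelogram law and H\"older's
inequality, which also show that the Banach--Mazur distance from
$\F_p(\{0,\dots,2^n\})$ to $\ell_p^{2^n}$ is at least
$(n/2)^{(1-p)/(2-p)}$. The second comes down to one interpolation
estimate, and the same argument serves for $[0,1]^d$, $\R^d$ and $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction and background}
\noindent
Let $0<p\le 1$ and let $\M$ be a $p$-metric space with base point $0$. The
\emph{Lipschitz free $p$-space} $\F_p(\M)$ is a $p$-Banach space that
comes with an isometric embedding $\delta\colon\M\to\F_p(\M)$ such that
$\delta(0)=0$ and $\delta(\M)$ has dense linear span. It is characterized
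by a universal property: if $u$ is a Lipschitz map from $\M$ to a
$p$-Banach space $X$ and $u(0)=0$, then there is a linear operator
$\widehat u\colon\F_p(\M)\to X$ with $\widehat u\circ\delta=u$ and
$\|\widehat u\|=\Lip(u)$. These spaces go back to Albiac and Kalton
\cite{AK}; see \cite[Theorem~4.5]{AACDfree} for the construction. We shall
need no other fact about them.

The subject of this note is the pair of main results of Albiac, Ansorena,
C\'uth and Doucha in \cite{AACD}.

\begin{enumerate}[label=\textbf{(\Alph*)},leftmargin=*]
\item\label{A} Let $0<p<1$. Suppose that the sets $\{0,\dots,N\}$,
$N\in\N$, are Lipschitz retracts of the $p$-metric space $\M$ with a
uniform constant, or that $\M$ is a metric space in which they embed with
uniformly bounded distortion. Then $\F_p(\M)$ is not an $\LL_p$-space. In
particular $\F_p(\Z)\not\simeq\ell_p$
(\cite[Theorems~2.11 and~2.12]{AACD}).

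\item\label{B} For $0<p\le1$ and $d\in\N$, the spaces $\F_p([0,1]^d)$ and
$\F_p(\R^d)$ have Schauder bases given by explicit formulas
(\cite[Theorems~3.8 and~3.9]{AACD}).
\end{enumerate}

Statement \ref{A} fails for $p=1$, because $\F_1(\Z)$ is isometric to
$\ell_1$. The proof in \cite{AACD}, which is the only one we know of, first
transfers the problem to $\F_p(\R)$ by the complementation theorem for
doubling spaces from \cite{AACDsums}. It then combines the bounded
approximation property, extension of compact operators and Kalton's
structure theory \cite{Kalton} into a theorem on envelopes of
$\LL_p$-spaces, and concludes from the fact that $L_1$ does not embed in
$\ell_1$.

Section~\ref{sec:lp} bypasses all of these steps. A long discrete Lipschitz
curve in $\ell_p$ is also Lipschitz in $\ell_2$, so one of its normalized
second differences is small in $\ell_2$. That vector is bounded in $\ell_p$
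and $p<1<2$, so it is small in $\ell_1$. On the other hand, the functions
$|\cdot-k|$ detect every second difference of $\delta$, and this rules out
a factorization through $\ell_p$. The Hilbert space step is classical: it
is the bisection argument showing that Lipschitz curves in uniformly convex
spaces are somewhere almost affine (see \cite{BJLPS}). Our contribution is
to notice that H\"older's inequality turns it into a proof of \ref{A}. For
the related topic of differentiability of Lipschitz curves in $p$-Banach
spaces, see \cite{AAW}.

As for \ref{B}, the existence of a basis is due to H\'ajek and Perneck\'a
\cite{HP} when $p=1$, and the spaces $\F_p([0,1])$ and $\F_p(\Z^d)$ were
treated in \cite{AACDbases}. Like \cite{AACD}, we use the coordinatewise
affine interpolation that Lancien and Perneck\'a \cite{LP} applied to free
spaces. We estimate it one variable at a time, as B\'ima \cite{Bima} does
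for uniform grids. The simplification in Section~\ref{sec:bases} comes from
seeing that refining a grid and enlarging it by one layer are the same
operation: each adds points whose distance to the old grid is at most the
new mesh. The two kinds of basis vectors of \cite{AACD} are then given by
one formula, and so are all the partial sum projections. No gluing lemmas,
commutation relations with retractions or intermediate Schauder
decompositions are needed.

\subsection{Terminology}
Scalars are real. A \emph{$p$-Banach space} is a complete quasi-normed
space in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$, and $(\M,\rho)$ is a
\emph{$p$-metric space} if $\rho^p$ is a metric. A set is
\emph{$h$-separated} if its distinct points are at distance at least $h$.
The \emph{distortion} of an injective map $\iota$ is
$\Lip(\iota)\Lip(\iota^{-1})$. We write $\N_N=\{0,1,\dots,N\}$. Subsets of
$\R^d$ carry the supremum norm, denoted by $|\cdot|$; another norm would
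only change the quasi-norm of the free $p$-space to an equivalent one.

Following \cite{Kalton}, a closed subspace $X$ of a quasi-Banach space $Y$
is \emph{locally complemented} if there is a constant $K$ with this
property: for each finite-dimensional $W\subset Y$ and each
$\varepsilon>0$, some linear map $P\colon W\to X$ satisfies $\|P\|\le K$
and $\|Px-x\|\le\varepsilon\|x\|$ on $W\cap X$. An \emph{$\LL_p$-space} is
an isomorphic copy of a locally complemented subspace of some $L_p(\mu)$.
Clearly $\ell_p$ is one.

We use the usual test for bases. Let $(e_j)_{j\ge1}$ be nonzero vectors
with dense span in a $p$-Banach space $X$. Suppose that there are uniformly
bounded operators $P_k$ on $X$, $k\ge0$, with $P_ke_j=e_j$ for $j\le k$ and
$P_ke_j=0$ for $j>k$. Then $(e_j)_{j\ge 1}$ is a Schauder basis. Indeed,
density gives $P_kx\to x$ and $(P_k-P_{k-1})x\in\R e_k$ for all $x\in X$,
and applying $P_k-P_{k-1}$ to an expansion of $x$ determines its $k$th
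coefficient.

\section{The space $\F_p(\Z^d)$ is not an $\LL_p$-space}\label{sec:lp}
\noindent
In this section $0<p<1$ and
\[
\alpha=\frac{1-p}{2-p}\in(0,1).
\]
We begin by unwinding the definition of an $\LL_p$-space. The next lemma is
an easy part of \cite[Theorem~6.1]{Kalton}, and we include its proof. It is
not needed if one only wants to show that $\F_p(\Z)\not\simeq\ell_p$.

\begin{Lemma}\label{lem:factor}
Let $X$ be an $\LL_p$-space. There is a constant $K$ such that, for every
finite-dimensional $V\subset X$ and every $\varepsilon>0$, there are
$m\in\N$ and linear maps $S\colon V\to\ell_p^m$ and
$T\colon\ell_p^m\to X$ with
\begin{equation}\label{eq:factor}
\|S\|\le1,\qquad \|T\|\le K,\qquad
\|TSx-x\|\le\varepsilon\|x\|\quad(x\in V).
\end{equation}
\end{Lemma}

\begin{proof}
By rescaling, it is enough to bound $\|S\|\,\|T\|$. The conclusion is
invariant under isomorphisms, so we may assume that $X$ is locally
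complemented in $L_p(\mu)$, with constant $K_0$. Let $0<\eta<1$.
Approximating a basis of $V$ by simple functions, we obtain a linear map
$S\colon V\to E$ with $\|Sx-x\|\le\eta\|x\|$, where $E\subset L_p(\mu)$ is
spanned by finitely many disjointly supported indicator functions. Thus $E$
is isometric to some $\ell_p^m$. Local complementation gives
$P\colon V+E\to X$ with $\|P\|\le K_0$ and $\|Px-x\|\le\eta\|x\|$ on $V$.
Put $T=P|_E$. Then $\|S\|\,\|T\|\le2^{1/p}K_0$ and, for $x\in V$,
\[
\|TSx-x\|^p\le\|P(Sx-x)\|^p+\|Px-x\|^p\le(K_0^p+1)\eta^p\|x\|^p.
\]
It remains to take $\eta$ small.
\end{proof}

Let $\gamma$ be a map from $\N_N$ to a vector space. For integers $k$ and
$h\ge1$ with $k\pm h\in\N_N$, put
\[
\Delta_{k,h}\gamma=\frac{\gamma(k+h)-2\gamma(k)+\gamma(k-h)}{2h}.
\]
If $\gamma$ is a $1$-Lipschitz map into a $p$-Banach space, this is half
the difference of two vectors in the unit ball, so
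\begin{equation}\label{eq:bounded}
\|\Delta_{k,h}\gamma\|^p\le2^{1-p}.
\end{equation}

\begin{Lemma}\label{lem:flat}
Let $m,n\in\N$ and let $\gamma\colon\N_{2^n}\to\ell_p^m$ be $1$-Lipschitz.
Then $\|\Delta_{k,h}\gamma\|_1\le(2/n)^\alpha$ for some $k$ and $h$.
\end{Lemma}

\begin{proof}
Call $(\gamma(b)-\gamma(a))/(b-a)$ the slope of the interval $[a,b]$. Every
slope $s$ satisfies $\|s\|_2\le\|s\|_p\le1$. If $[k-h,k+h]$ has slope $s$,
its two halves have slopes $s\pm z$, where $z=\Delta_{k,h}\gamma$. By the
parallelogram law, one of the halves has a slope $s'$ with
\[
\|s'\|_2^2\ge\|s\|_2^2+\|z\|_2^2.
\]
Start from $[0,2^n]$ and pass to such a half $n$ times. The squared
$\ell_2$-norm of the slope stays in $[0,1]$, so at one of the steps
$\|z\|_2^2\le1/n$. Since $p(1-\alpha)+2\alpha=1$ and
$(1-p)(1-\alpha)=\alpha$, H\"older's inequality and \eqref{eq:bounded} give
\[
\sum_i|z_i|\le\Big(\sum_i|z_i|^p\Big)^{1-\alpha}
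\Big(\sum_i|z_i|^2\Big)^{\alpha}\le2^\alpha n^{-\alpha}.\qedhere
\]
\end{proof}

We can now prove \ref{A}. The hypothesis on Lipschitz retracts in
\cite[Theorem~2.11]{AACD} is the special case of the next theorem in which
$r$ takes its values in $\N_N$.

\begin{Theorem}\label{thm:retract}
Let $0<p<1$ and let $\M$ be a $p$-metric space. Assume that, for some $C$
and every $N\in\N$, there are maps $\iota\colon\N_N\to\M$ and
$r\colon\M\to\R$ with $r(\iota(j))=j$ for all $j$ and
$\Lip(\iota)\Lip(r)\le C$. Then $\F_p(\M)$ is not an $\LL_p$-space, and so
it is not isomorphic to $\ell_p$.
\end{Theorem}

\begin{Theorem}\label{thm:metric}
The same conclusion holds if $0<p<1$ and $(\M,\rho)$ is a metric space in
which every $\N_N$ embeds with distortion at most $C$.
\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:retract} and~\ref{thm:metric}]
If $\iota$ embeds $\N_N$ in a metric space, then McShane's formula
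$r(x)=\min_j\{j+\Lip(\iota^{-1})\rho(x,\iota(j))\}$ extends $\iota^{-1}$
without increasing its Lipschitz constant. So it suffices to prove
Theorem~\ref{thm:retract}.

Fix $n\in\N$ and take $\iota$ and $r$ for $N=2^n$. With
$\lambda=\Lip(\iota)$, the map
$\gamma=\lambda^{-1}\delta\circ\iota\colon\N_N\to\F_p(\M)$ is
$1$-Lipschitz. For $k\in\N_N$, let $\varphi_k$ be the linear functional on
$\F_p(\M)$ induced by the function
\[
x\mapsto\lambda|r(x)-k|-\lambda|r(0)-k|.
\]
Then $\|\varphi_k\|\le C$. Moreover $\varphi_k(\gamma(j))$ differs from
$|j-k|$ by a constant independent of $j$, so
$\varphi_k(\Delta_{k,h}\gamma)=1$ whenever $k\pm h\in\N_N$.

Let $V$ be the span of $\gamma(\N_N)$ and suppose that $S$ and $T$ satisfy
\eqref{eq:factor} with $X=\F_p(\M)$. Lemma~\ref{lem:flat}, applied to
$S\circ\gamma$, yields $w=\Delta_{k,h}\gamma$ with
$\|Sw\|_1\le(2/n)^\alpha$. The functional $\varphi_k\circ T$ has absolute
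value at most $CK$ on each coordinate vector of $\ell_p^m$, whence
$|\varphi_k(Tz)|\le CK\|z\|_1$ for all $z$. Using \eqref{eq:bounded} to
bound $\|w\|$, we get
\begin{equation}\label{eq:main}
1=\varphi_k(TSw)+\varphi_k(w-TSw)
\le CK(2/n)^\alpha+2^{1/p-1}C\varepsilon.
\end{equation}
If $\F_p(\M)$ were an $\LL_p$-space, then by Lemma~\ref{lem:factor} this
would hold with one $K$ for all $n$ and all $\varepsilon>0$, which is
impossible.
\end{proof}

The first corollary recovers \cite[Corollaries~2.13 and~2.14]{AACD}. The
second is a quantitative form of \ref{A}.

\begin{Corollary}
Let $0<p<1$. Suppose that $\M$ is a metric space containing a bi-Lipschitz
copy of $\N$ or of $[0,1]$, such as $\Z^d$ or $\R^d$, or that $\M$ is a
$p$-Banach space with nonzero dual. Then $\F_p(\M)$ is not an
$\LL_p$-space.
\end{Corollary}

\begin{proof}
Both $\N$ and $[0,1]$ contain arbitrarily long arithmetic progressions, so
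Theorem~\ref{thm:metric} covers the first case. In the second, choose
$r\in\M^*$ and $e\in\M$ with $r(e)=1$, and apply Theorem~\ref{thm:retract}
with $\iota(j)=je$.
\end{proof}

\begin{Corollary}\label{cor:BM}
For $0<p<1$ and $n\in\N$, every isomorphism
$T\colon\ell_p^{2^n}\to\F_p(\N_{2^n})$ satisfies
$\|T\|\,\|T^{-1}\|\ge(n/2)^{(1-p)/(2-p)}$.
\end{Corollary}

\begin{proof}
Normalize so that $\|T^{-1}\|=1$. Then \eqref{eq:main} holds for
$\M=\N_{2^n}$ with $S=T^{-1}$, $K=\|T\|$, $C=1$ and $\varepsilon=0$.
\end{proof}

\section{Explicit bases of $\F_p([0,1]^d)$ and $\F_p(\R^d)$}
\label{sec:bases}
\noindent
Fix $0<p\le1$ and $d\in\N$. Let $A\subset\R$ be finite and nonempty. For
$a\in A$, let $\lambda^A_a\colon\R\to[0,1]$ be the hat function that equals
$1$ at $a$, vanishes on $A\setminus\{a\}$, is affine between consecutive
points of $A$, and is constant on $(-\infty,\min A]$ and on
$[\max A,\infty)$. At any point, at most two of these functions are
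nonzero. Given a vector-valued map $u$ whose domain contains $A^d$, define
\[
I_Au(x)=\sum_{v\in A^d}\Big(\prod_{i=1}^d\lambda^A_{v_i}(x_i)\Big)u(v),
\qquad x\in\R^d.
\]
The map $I_Au$ depends linearly on the restriction of $u$ to $A^d$, and it
agrees with $u$ on that set.

\begin{Lemma}[cf.\ \cite{LP,AACD,Bima}]\label{lem:interp}
Let $A\subset B$ be finite nonempty subsets of $\R$, and let $u$ be a map
from $A^d$ to a $p$-Banach space. Then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
\item\label{it:nest} $I_B(I_Au)=I_Au$;
\item\label{it:lip} $\Lip(I_Au)\le L\Lip(u)$, where
$L=(3d\,2^{d-1})^{1/p}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\lambda^A_a=\sum_{b\in B}\lambda^A_a(b)\lambda^B_b$, since the two
sides agree on $B$, are affine between consecutive points of $B$, and are
constant on the two remaining half-lines. Multiplying these identities over
the $d$ coordinates gives \ref{it:nest}.

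For \ref{it:lip}, assume that $\Lip(u)\le1$. If $d=1$, then $I_Au$ is
$1$-Lipschitz on $A$ and on the closure of each component of
$\R\setminus A$. Cutting an interval $[s,t]$ at the first and the last
point of $A$ that it contains, if there are any, we obtain
\[
\|I_Au(s)-I_Au(t)\|^p\le3|s-t|^p.
\]
For general $d$, freeze all the variables but one. Then $I_Au$ becomes a
linear combination, with coefficients in $[0,1]$, of at most $2^{d-1}$
one-dimensional interpolants of $1$-Lipschitz maps on $A$. Hence
$\|I_Au(x)-I_Au(y)\|^p\le3\cdot2^{d-1}|x-y|^p$ when $x$ and $y$ differ in a
single coordinate. Any two points of $\R^d$ are joined by $d$ such moves,
none longer than the distance between them.
\end{proof}

All our bases are instances of the following theorem.

\begin{Theorem}\label{thm:chain}
Let $\{0\}=A_0\subset A_1\subset\cdots$ be a strictly increasing sequence
of finite subsets of $\R$. Assume that there are positive numbers $c$ and
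$h_n$ such that, for every $n\ge1$,
\begin{equation}\label{eq:mesh}
A_n\text{ is $h_n$-separated}\quad\text{and}\quad
\max_{a\in A_n}\dist(a,A_{n-1})\le ch_n.
\end{equation}
Let $\M$ be the closure of $\bigcup_nA_n^d$ in $\R^d$. Then the vectors
\[
f(x)=\delta(x)-I_{A_{n-1}}\delta(x),\qquad
x\in D_n:=A_n^d\setminus A_{n-1}^d,\quad n\ge1,
\]
listed in any order in which $n$ is non-decreasing, form a Schauder basis
of $\F_p(\M)$.
\end{Theorem}

\begin{proof}
Write $I_n=I_{A_n}$. If $u$ is a Lipschitz map from $\M$ to a $p$-Banach
space and $u(0)=0$, then linearity gives
\begin{equation}\label{eq:action}
\widehat u(f(x))=u(x)-I_{m-1}u(x),\qquad x\in D_m.
\end{equation}
Taking $u=\dist(\cdot,A_{m-1}^d)$ shows that $f(x)\ne0$. By induction on
$n$, the span of the vectors $f(x)$ contains every $\delta(A_n^d)$, so it
is dense.

An initial segment of the list is indexed by
$D_1\cup\dots\cup D_{n-1}\cup F$ for some $n\ge1$ and $F\subset D_n$.
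Define $g\colon A_n^d\to\F_p(\M)$ by $g=f$ on $F$ and $g=0$ elsewhere, and
consider on $\M$ the map
\[
u=I_{n-1}\delta+I_ng,
\]
which vanishes at $0$. We show that $\Lip(u)$ is bounded independently of
$n$ and $F$, and that $\widehat u$ is the corresponding partial sum
projection.

By Lemma~\ref{lem:interp}\,\ref{it:lip}, the map $\delta-I_{n-1}\delta$ is
$(1+L^p)^{1/p}$-Lipschitz. It vanishes on $A_{n-1}^d$, so \eqref{eq:mesh}
gives $\|g(x)\|^p\le(1+L^p)c^ph_n^p$ for all $x\in A_n^d$. As $A_n^d$ is
$h_n$-separated, it follows that $\Lip(g)^p\le2(1+L^p)c^p$. A second use of
Lemma~\ref{lem:interp}\,\ref{it:lip} yields
\[
\|\widehat u\|^p=\Lip(u)^p\le L^p+2L^p(1+L^p)c^p.
\]

Now let $x\in D_m$. If $m>n$, then $I_{m-1}u=u$ by
Lemma~\ref{lem:interp}\,\ref{it:nest}, and \eqref{eq:action} gives
$\widehat u(f(x))=0$. Suppose that $m\le n$. By construction,
\[
u=\delta\ \text{ on }A_{n-1}^d\cup F,\qquad
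u=I_{n-1}\delta\ \text{ on }D_n\setminus F.
\]
In particular $I_{m-1}u=I_{m-1}\delta$. So \eqref{eq:action} gives
$\widehat u(f(x))=0$ if $x\in D_n\setminus F$, and $\widehat u(f(x))=f(x)$
otherwise. The test for bases now applies.
\end{proof}

To obtain the bases of \cite{AACD} we only have to choose the sets $A_n$.
Note that if $A=J\cap R\Z$, where $R>0$ and $J$ is a compact interval with
endpoints in $R\Z$, then
\begin{equation}\label{eq:hat}
\lambda^A_a(t)=(1-|t-a|/R)_+,\qquad a\in A,\ t\in J.
\end{equation}

\begin{Theorem}\label{thm:cube}
Let $0<p\le 1$ and $d\in\N$. Put $V_{-1}=\{0\}$ and
$V_n=[0,1]^d\cap2^{-n}\Z^d$ for $n\ge0$. The vectors
\begin{equation}\label{eq:vector}
f(x)=\delta(x)-\sum_{v\in V_{n-1}}
\Big(\prod_{i=1}^d\big(1-2^{n-1}|x_i-v_i|\big)_+\Big)\delta(v),
\end{equation}
where $n\ge0$ and $x\in V_n\setminus V_{n-1}$, form a Schauder basis of
$\F_p([0,1]^d)$ in any order in which $n$ is non-decreasing.
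\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:chain} with $c=1$, $A_{n+1}=[0,1]\cap2^{-n}\Z$ and
$h_{n+1}=2^{-n}$ for $n\ge0$. The two formulas for $f(x)$ agree by
\eqref{eq:hat} when $n\ge1$, and both give $\delta(x)$ when $n=0$.
\end{proof}

For $t\ge0$, let $\tau_t(x)=(\min\{t,|x_i|\}\sgn x_i)_{i=1}^d$ be the
truncation of $x\in\R^d$ to the cube $[-t,t]^d$.

\begin{Theorem}\label{thm:Rd}
Let $0<p\le1$ and $d\in\N$, and let $k_{-1}<k_0<k_1<\cdots$ be positive
integers. Put $V_{-1}=\{0\}$ and, for $n\ge0$,
\[
W_n=[-k_{n-1},k_{n-1}]^d\cap2^{-n}\Z^d,\qquad
V_n=[-k_n,k_n]^d\cap2^{-n}\Z^d.
\]
For $x\in W_n\setminus V_{n-1}$, define $f(x)$ by \eqref{eq:vector} and set
$\eta(x)=(n,0)$. For $x\in V_n\setminus W_n$, set
\[
f(x)=\delta(x)-\delta\big(\tau_{|x|-2^{-n}}(x)\big),\qquad
\eta(x)=(n,|x|-k_{n-1}).
\]
Then the vectors $f(x)$, $x\in\bigcup_nV_n\setminus\{0\}$, form a Schauder
basis of $\F_p(\R^d)$ in any order in which $\eta(x)$ is lexicographically
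non-decreasing.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:chain} to the sequence consisting of $\{0\}$
followed by the sets
\[
G(n,t)=[-t,t]\cap2^{-n}\Z,\qquad
n\ge0,\quad t\in[k_{n-1},k_n]\cap2^{-n}\Z,
\]
in the lexicographic order of $(n,t)$. Their union is dense in $\R$. Every
step after the first either halves the mesh or adds one point at each end,
so \eqref{eq:mesh} holds with $c=k_{-1}$ and with separation $2^{-n}$ for
$G(n,t)$.

The points that first appear in $G(n,t)^d$ are those with
$\eta(x)=(n,t-k_{n-1})$. If $t=k_{n-1}$, the preceding grid is $V_{n-1}$,
and we obtain \eqref{eq:vector} as in Theorem~\ref{thm:cube}. If
$t>k_{n-1}$, the new points satisfy $|x|=t$, and the preceding set is
$A=G(n,t-2^{-n})$. The point $y=\tau_{t-2^{-n}}(x)$ lies in $A^d$, and the
hat functions of $A$ are constant beyond its endpoints. Hence
$I_A\delta(x)=I_A\delta(y)=\delta(y)$, as required.
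\end{proof}

In the same way, the choice $A_n=\{-n,\dots,n\}$ in
Theorem~\ref{thm:chain} shows that $\F_p(\Z^d)$ has a Schauder basis, which
is \cite[Theorem~5.3]{AACDbases}.

\section{Open problems}
\noindent
The exponent in Corollary~\ref{cor:BM} comes from passing through $\ell_2$,
and we do not know whether it is optimal.

\begin{Question}
Let $0<p<1$. What is the order of growth of the Banach--Mazur distance
between $\F_p(\N_N)$ and $\ell_p^N$?
\end{Question}

Theorem~\ref{thm:chain} relies on the product structure of the grids, which
is what makes the interpolation operators compatible in
Lemma~\ref{lem:interp}\,\ref{it:nest}. Our method therefore leaves the
following question untouched.

\begin{Question}
Let $0<p<1$ and $d\ge2$. Does $\F_p(\M)$ have a Schauder basis for every
infinite subset $\M$ of $\R^d$?
\end{Question}

\end{document}
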